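\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Sample genealogies of GW trees in varying environments]
{A short proof of the coalescent limit for Galton-Watson trees in varying environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris, Palau and Pardo \emph{[Ann. Appl. Probab., 2024]} determined the limiting genealogy of $k\geq 2$ particles sampled uniformly from a critical Galton-Watson process in a varying environment. We give a short, self-contained proof of their theorem under the same hypotheses. The probability of each binary genealogy with distinct split times is an explicit integral that involves only two derivatives of the offspring generating functions. Fatou's lemma bounds these probabilities from below, and the bounds have total mass one, so they determine the limit. No spines, changes of measure, higher moments or earlier limit theorems for branching processes are needed. The argument also gives convergence in total variation.
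\end{abstract}

\maketitle
\noindent {\sc Key words and phrases}: Galton-Watson processes in varying environments, sample genealogy, coalescent, generating functions, total variation

\noindent MSC 2020 subject classifications: 60J80, 60F05, 60J90.

\section{Introduction and main results}

This note concerns the family tree of $k\geq 2$ particles drawn at random from a late generation of a critical Galton-Watson process in a varying environment (GWVE). Harris, Palau and Pardo \cite{HPP} proved that, after a deterministic change of time, this tree has a limit which does not depend on the environment. Our aim is to derive their theorem directly from the definition of the process.

Let $e=(q_1,q_2,\dots)$ be a sequence of probability measures on $\{0,1,2,\dots\}$. Generation $0$ consists of one particle. The particles of generation $j-1$ reproduce independently, each with offspring law $q_j$, and $Z_j$ is the size of generation $j$. The environment $e$ is fixed throughout, so we write $\p$ for the law of the process. Let $\chi_j$ have law $q_j$ and generating function $f_j$, with $0<f_j'(1)<\infty$ and $f_j''(1)<\infty$. Put $\mu_0=1$, $\rho_0=0$ and, for $n\geq1$,
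\[
\mu_n=f_1'(1)\cdots f_n'(1),\qquad \nu_n=\frac{f_n''(1)}{f_n'(1)^2},\qquad
\rho_n=\sum_{j=1}^n\frac{\nu_j}{\mu_{j-1}},\qquad a_n=\frac{\mu_n\rho_n}{2}.
\]

The two hypotheses go back to Kersting \cite{K20}. The process is \emph{regular} if each $\epsilon>0$ admits a constant $c_\epsilon\in[1,\infty)$ with
\begin{equation}\label{star}\tag{$\star$}
\e\Big[\chi_j^2\,\indi_{\{\chi_j>c_\epsilon(1+\e[\chi_j])\}}\Big]\leq \epsilon\,\e\Big[\chi_j^2\,\indi_{\{\chi_j\geq2\}}\Big]\qquad\text{for all } j\geq1 .
\end{equation}
(The variant with $\{\chi_j>2\}$ on the right, which appears in \cite{HPP}, implies this one.) It is \emph{critical} if
\begin{equation}\label{critical}
a_n\to\infty\qquad\text{and}\qquad \rho_n=2a_n/\mu_n\to\infty .
\end{equation}
In that case infinitely many $q_j$ charge $\{2,3,\dots\}$, and we always take $n$ so large that $\rho_n>0$ and $\p(Z_n\geq k)>0$. Time is measured through the map
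\[
\tau_n(t)=\max\{0\leq j\leq n:\rho_j\leq t\rho_n\},\qquad t\in[0,1],
\]
introduced in \cite{K22}.

When $Z_n\geq k$, draw $k$ particles from generation $n$ uniformly without replacement and label them $1,\dots,k$. For $0\leq m\leq n$, grouping the labels by their ancestors in generation $m$ gives a partition $\mathcal{P}_m(n)$ of $\{1,\dots,k\}$. For $1\leq i\leq k-1$, the \emph{split time} $B_i^k(n)$ is the largest $m$ for which $\mathcal{P}_m(n)$ has at most $i$ blocks. We write $\widetilde B_1^k(n),\dots,\widetilde B_{k-1}^k(n)$ for these times listed in uniformly random order. The \emph{topology} of the sample is the sequence
\[
\mathtt{P}(n)=(\mathtt{P}_0(n),\dots,\mathtt{P}_{k-1}(n)),\qquad \mathtt{P}_0(n)=\mathcal{P}_0(n),\quad \mathtt{P}_i(n)=\mathcal{P}_{B_i^k(n)+1}(n).
\]

To describe the limit, call a sequence $\pi=(\pi_0,\dots,\pi_{k-1})$ of partitions of $\{1,\dots,k\}$ a \emph{binary chain} if $\pi_0$ has one block and each $\pi_{i}$ arises from $\pi_{i-1}$ by splitting one block in two. Let $\Pi$ be uniform on the set $\mathcal{C}_k$ of binary chains. Read backwards, $\Pi$ is the jump chain of Kingman's coalescent \cite{Kingman}. Independently of $\Pi$, let $(T_1,\dots,T_{k-1})$ have density
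\begin{equation}\label{density}
p(t)=\int_0^\infty\frac{k}{(1+\lambda)^2}\prod_{i=1}^{k-1}\frac{\lambda}{(1+\lambda(1-t_i))^2}\ud\lambda,\qquad t\in(0,1)^{k-1}.
\end{equation}

\begin{theorem}\label{principal}
Assume \eqref{star} and \eqref{critical}, and fix $k\geq2$. As $n\to\infty$, the total variation distance between the law of
\[
\big(\mathtt{P}(n),\widetilde B_1^k(n),\dots,\widetilde B_{k-1}^k(n)\big)\quad\text{given } Z_n\geq k
\]
and the law of $(\Pi,\tau_n(T_1),\dots,\tau_n(T_{k-1}))$ tends to zero. In particular, for distinct $t_1,\dots,t_{k-1}\in(0,1)$,
\begin{equation}\label{limit}
\begin{split}
\lim_{n\to\infty}\p&\Big(\widetilde B_1^k(n)\geq\tau_n(t_1),\dots,\widetilde B_{k-1}^k(n)\geq\tau_n(t_{k-1})\ \Big|\ Z_n\geq k\Big)\\
&=\int_0^\infty\frac{k}{(1+\lambda)^2}\prod_{i=1}^{k-1}\left(1-\frac1{1+\lambda(1-t_i)}\right)\ud\lambda\\
&=k\Bigg(\prod_{i=1}^{k-1}\frac{t_i-1}{t_i}-\sum_{j=1}^{k-1}\frac{1-t_j}{t_j^2}\log(1-t_j)\prod_{i\neq j}\frac{1-t_i}{t_j-t_i}\Bigg).
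\end{split}
\end{equation}
Moreover, the split times and the topology are asymptotically independent, and the limiting topology evolves by the following rules:
\begin{enumerate}
\item when the blocks have sizes $b_1,\dots,b_{i+1}$, block $j$ is the next to split with probability $(b_j-1)/(k-i-1)$;
\item when a block of size $b$ splits and its two parts are listed in random order, the size of the first part is uniform on $\{1,\dots,b-1\}$.
\end{enumerate}
\end{theorem}

Everything from ``In particular'' onwards is Theorem 1.1 of \cite{HPP}. The total variation statement, which locates the splits down to single generations, is new to our knowledge. It is simply the form in which the proof delivers the result.

The limit was discovered by Harris, Johnston and Roberts \cite{HJR} for continuous-time processes in a constant environment. Lambert \cite{L18} explained its mixture form through Bernoulli sampling, and Bocharov and Harris \cite{BH} recently recovered it by sampling within a Brownian excursion. For varying environments we know of two proofs. The one in \cite{HPP} builds a size-biased and discounted tree with $k$ spines, extends Yaglom's theorem \cite{K20,CP} uniformly to shifted environments, finds the limiting spine tree by induction on $k$, and then removes the bias. Boenkost, Foutel-Rodier and Schertzer \cite{BFS} work with sequences of nearly critical environments. They use spinal decompositions, truncation and the method of moments to obtain Gromov-Hausdorff-Prohorov convergence of the whole genealogy, a question we do not address. Also closely related is Kersting's theorem \cite{K22} that the reduced process converges to a time-changed Yule process.

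Our argument is closest to those of Johnston \cite{J} and Kersting \cite{K22}. It starts from Proposition \ref{exact}, which is the binary case of Johnston's formula for split times \cite[Section 3]{J}, carried over to discrete time and varying environments. Earlier integral formulas of this kind are due to Lambert \cite{L03}, Le \cite{Le}, and Grosjean and Huillet \cite{GH}. Johnston obtains the critical limit in a constant environment from the asymptotics of derivatives of all orders up to $k$, which he deduces from Yaglom's theorem. Here we pass to the limit in the probability of a single binary genealogy, where only first and second derivatives occur, and we prove only a lower bound. The lower bounds add up to one, so Scheff\'e's argument \cite{S} finishes the proof. As a result, multiple mergers, simultaneous splits and splits near either end of the time interval never have to be estimated, and the integral over $\lambda$ needs no dominating function. A count of total mass is also used in \cite{HPP}, to show that the first split of the spines is binary.

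The estimates on generating functions follow ideas of Kersting. Adding up increments of reciprocals is his shape function method \cite{K20}. Parts (i) and (ii) of Lemma \ref{onestep} correspond to Lemmas 1 and 3 of \cite{K22}, and inequality \eqref{fsecond} is taken from the proof of the latter. A short concavity argument replaces the finer bounds on shape functions in \cite{K20}. All of these estimates are proved below.

Section \ref{sec:fixed} computes the probability of a binary genealogy for fixed $n$. Section \ref{sec:scaling} finds the asymptotics of the factors in that formula, and Section \ref{sec:proof} combines the two.

\section{Galton-Watson trees with a binary sample genealogy}\label{sec:fixed}

Neither \eqref{star} nor \eqref{critical} is used in this section. We begin with a classical count; compare \cite{Kingman}.

\begin{lemma}\label{chains}
We have $|\mathcal{C}_k|=k!\,(k-1)!/2^{k-1}$, and $\Pi$ is a Markov chain that obeys rules \emph{(1)} and \emph{(2)} of Theorem \ref{principal}.
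\end{lemma}

\begin{proof}
Read backwards, a binary chain merges one pair of blocks at each step, so $|\mathcal{C}_k|=\prod_{l=2}^k\binom l2=k!\,(k-1)!/2^{k-1}$. Now fix $\pi_0,\dots,\pi_i$, where $\pi_i$ has block sizes $b_1,\dots,b_{i+1}$, and put $d=k-i-1=\sum_l(b_l-1)$. To complete the chain, one chooses a binary chain for each block and interleaves their steps. The number of completions is therefore
\[
\frac{d!}{\prod_l(b_l-1)!}\prod_l\frac{b_l!\,(b_l-1)!}{2^{b_l-1}}=\frac{d!}{2^d}\prod_l b_l!.
\]
Taking the ratio of two such numbers, a prescribed split of block $j$ into parts of sizes $a$ and $b_j-a$ comes next with probability $2/\big(d\binom{b_j}{a}\big)$. Prescribing the order of the parts halves this, and there are $\binom{b_j}{a}$ possible first parts of size $a$. So each pair $(j,a)$ with $1\leq a\leq b_j-1$ has probability $1/d$, which gives both rules.
\end{proof}

Write $f_{j,n}=f_{j+1}\circ\dots\circ f_n$, with $f_{n,n}(s)=s$. Note that the right-hand side of the next formula does not involve $\pi$.

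\begin{proposition}\label{exact}
Let $\pi\in\mathcal{C}_k$ and $1\leq j_1<\dots<j_{k-1}\leq n$. The event
\[
E=\big\{Z_n\geq k,\ \mathtt{P}(n)=\pi,\ B_i^k(n)=j_i-1\text{ for all } i\big\}
\]
has probability
\begin{equation}\label{eq:exact}
\p(E)=\frac1{(k-1)!}\int_0^1(1-s)^{k-1}f_{0,n}'(s)\prod_{i=1}^{k-1}\left[\frac{f_{j_i}''(f_{j_i,n}(s))}{f_{j_i}'(f_{j_i,n}(s))}\,f_{j_i,n}'(s)\right]\ud s .
\end{equation}
\end{proposition}

\begin{proof}
Put $v_j=1+\#\{i:j_i\leq j\}$ and $\gamma_j=\pi_{v_j-1}$. Then $E$ is the event that $Z_n\geq k$ and $\mathcal{P}_j(n)=\gamma_j$ for all $0\leq j\leq n$. Call a $k$-tuple of particles of generation $j$, with repetitions allowed, \emph{good} if for every $m\leq j$ its ancestors in generation $m$ induce the partition $\gamma_m$. Such a tuple has exactly $v_j$ distinct entries. Let $N_j$ be the number of good tuples in generation $j$, so that $N_0=1$.

Each good tuple in generation $j$ comes from exactly one good tuple in generation $j-1$, that of its parents. It is obtained by choosing one child of each of the $v_{j-1}$ distinct parents, except that when $v_j=v_{j-1}+1$ the parent whose block splits supplies an ordered pair of distinct children. For $0<s<1$ we have $\e[\chi_js^{\chi_j-1}]=f_j'(s)>0$ and $\e[\chi_j(\chi_j-1)s^{\chi_j-2}]=f_j''(s)$, while each of the other $Z_{j-1}-v_{j-1}$ particles contributes $\e[s^{\chi_j}]=f_j(s)$. Conditioning on the tree up to generation $j-1$ thus gives
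\[
\e\big[N_js^{Z_j-v_j}\big]=f_j'(s)^{v_{j-1}}\left(\frac{f_j''(s)}{f_j'(s)}\right)^{v_j-v_{j-1}}\e\big[N_{j-1}f_j(s)^{Z_{j-1}-v_{j-1}}\big].
\]
Iterate this from $j=n$ down to $j=1$, writing $s_j=f_{j,n}(s)$. Since $v_{j-1}=1+\#\{i:j_i<j\}$, the result is
\begin{equation}\label{count}
\e\big[N_ns^{Z_n-k}\big]=\prod_{j=1}^nf_j'(s_j)\ \prod_{i=1}^{k-1}\Bigg[\frac{f_{j_i}''(s_{j_i})}{f_{j_i}'(s_{j_i})}\prod_{j=j_i+1}^nf_j'(s_j)\Bigg].
\end{equation}
By the chain rule, $\prod_{j=m+1}^nf_j'(s_j)=f_{m,n}'(s)$. Finally, given a tree with $Z_n\geq k$, the sample is good with probability
\[
\frac{N_n}{Z_n(Z_n-1)\cdots(Z_n-k+1)}=\frac{1}{(k-1)!}\int_0^1(1-s)^{k-1}N_ns^{Z_n-k}\ud s,
\]
by the beta integral. As $N_n=0$ when $Z_n<k$, taking expectations and inserting \eqref{count} proves \eqref{eq:exact}.
\end{proof}

\section{Scaling limits of the generating functions}\label{sec:scaling}

From now on \eqref{star} and \eqref{critical} are in force. We rescale each $f_j$ so that its mean disappears from the calculation. Suppressing the dependence on $n$, set
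\[
r_j=\frac{\rho_j}{\rho_n},\qquad \Delta_j=r_j-r_{j-1},\qquad \alpha_j=\frac{\mu_j\rho_n}{2},\qquad
g_j(x)=\alpha_{j-1}\Big(1-f_j\Big(1-\frac{x}{\alpha_j}\Big)\Big).
\]
Then $\sum_{j=1}^n\Delta_j=1$, $\alpha_n=a_n$ and $f_j'(1)=\alpha_j/\alpha_{j-1}$. For $1\leq j\leq n$, the map $g_j:[0,\alpha_j]\to[0,\alpha_{j-1}]$ is strictly increasing and concave, with
\[
g_j(0)=0,\qquad g_j'(0)=1,\qquad g_j''(0)=-2\Delta_j .
\]
In particular $0<g_j(x)\leq x$ for $x>0$. The next lemma says that $g_j(x)$ is close to $x-\Delta_jx^2$, which is an Euler step of length $\Delta_j$ for the equation $\dot x=-x^2$.

\begin{lemma}\label{onestep}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $\min_{0\leq j\leq n}\alpha_j\to\infty$ and $\max_{1\leq j\leq n}\Delta_j\to0$. Hence $r_{\tau_n(t)}\to t$ for each $t\in(0,1)$.
\item[(ii)] For each $L>0$, $g_j''(x)=-(2+o(1))\Delta_j$ uniformly in $1\leq j\leq n$ and $0\leq x\leq L$.
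\item[(iii)] There is $\delta>0$, independent of $j$ and $n$, such that
\[
\frac1{g_j(x)}-\frac1x\geq\frac{\delta\Delta_j}{2}\qquad\text{for all }0<x\leq\alpha_j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq j\leq n$ we have $\alpha_j\geq a_j$, which is large when $j$ is large. For each fixed $j\geq0$ we have $\alpha_j\to\infty$, because $\rho_n\to\infty$. Hence $\min_j\alpha_j\to\infty$.

Let $\epsilon>0$, $u\in[0,1]$ and $K=c_\epsilon(1+f_j'(1))$. On $\{2\leq\chi_j\leq K\}$ we have $1-(1-u)^{\chi_j-2}\leq Ku$. Using \eqref{star} and $\chi_j^2\indi_{\{\chi_j\geq2\}}\leq2\chi_j(\chi_j-1)$, we get
\begin{equation}\label{fsecond}
0\leq f_j''(1)-f_j''(1-u)\leq\e\big[\chi_j^2\indi_{\{\chi_j>K\}}\big]+Kuf_j''(1)\leq(2\epsilon+Ku)f_j''(1).
\end{equation}
Take $u=x/\alpha_j$ and put $\beta_j=\min(\alpha_{j-1},\alpha_j)$. Then $Ku=c_\epsilon x(\alpha_j^{-1}+\alpha_{j-1}^{-1})\leq2c_\epsilon x/\beta_j$, so
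\begin{equation}\label{gsecond}
2\Delta_j\Big(1-2\epsilon-\frac{2c_\epsilon x}{\beta_j}\Big)\leq-g_j''(x)\leq2\Delta_j,\qquad 0\leq x\leq\alpha_j .
\end{equation}
Since $\min_j\beta_j\to\infty$ and $\epsilon$ is arbitrary, this proves (ii).

Next take $\epsilon=1/8$ and $\delta=1/(8c_{1/8})<1$. By \eqref{gsecond}, $g_j''\leq-\Delta_j$ on $[0,\delta\beta_j]$. Therefore $0\leq g_j'(\delta\beta_j)\leq1-\delta\beta_j\Delta_j$, that is, $\Delta_j\leq1/(\delta\beta_j)$. This completes (i).

For (iii), let $y=\delta g_j(x)$. Since $g_j(x)\leq\min(x,\alpha_{j-1})\leq\beta_j$, we have both $y\leq x$ and $y\leq\delta\beta_j$. Concavity and Taylor's formula give
\[
\frac{g_j(x)}{x}\leq\frac{g_j(y)}{y}\leq1-\frac{\Delta_jy}{2}=1-\frac{\delta\Delta_j}{2}\,g_j(x),
\]
and we divide by $g_j(x)$.
\end{proof}

We now compose these maps. For $0<\lambda\leq a_n$ define
\[
x_n=\lambda,\qquad x_{j-1}=g_j(x_j),\qquad D_j(\lambda)=\frac{\mathrm{d}x_j}{\mathrm{d}\lambda}=\prod_{l=j+1}^ng_l'(x_l).
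\]
With $s=1-\lambda/a_n$, the definition of $g_j$ yields
\begin{equation}\label{dictionary}
x_j=\alpha_j\big(1-f_{j,n}(s)\big),\qquad f_{j,n}'(s)=\frac{a_n}{\alpha_j}D_j(\lambda),\qquad
\frac{f_j''(f_{j,n}(s))}{f_j'(f_{j,n}(s))}=\alpha_j\frac{|g_j''(x_j)|}{g_j'(x_j)} .
\end{equation}
So this change of variable turns \eqref{eq:exact} into
\begin{equation}\label{rescaled}
\p(E)=\frac1{(k-1)!\,\alpha_0}\int_0^{a_n}D_0(\lambda)\prod_{i=1}^{k-1}\left[\frac{|g_{j_i}''(x_{j_i})|}{g_{j_i}'(x_{j_i})}\,\lambda D_{j_i}(\lambda)\right]\ud\lambda .
\end{equation}

\begin{proposition}\label{orbit}
\leavevmode
\begin{enumerate}
\item[(a)] For fixed $\lambda>0$, $D_j(\lambda)=(1+\lambda(1-r_j))^{-2}+o(1)$ uniformly in $0\leq j\leq n$.
\item[(b)] $\limsup_{n\to\infty}\alpha_0\,\p(Z_n>0)\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $L>0$. All error terms in the next two displays are uniform in $1\leq j\leq n$ and $0<x\leq L$. Integrating Lemma \ref{onestep}(ii) once and twice gives
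\begin{equation}\label{taylor}
g_j'(x)=1-(2+o(1))\Delta_jx,\qquad \frac{g_j(x)}{x}=1-(1+o(1))\Delta_jx .
\end{equation}
Because $\max_j\Delta_j\to0$, it follows that
\begin{equation}\label{increments}
\frac1{g_j(x)}-\frac1x=(1+o(1))\Delta_j,\qquad \log g_j'(x)=2\log\frac{g_j(x)}{x}+o(1)\Delta_j .
\end{equation}

(a) Every $x_l$ lies in $(0,\lambda]$, so we may apply \eqref{increments} to $g_l$ at $x_l$ and sum over $j<l\leq n$. The sums telescope, and the errors add up to $o(1)$ since $\sum_l\Delta_l=1$. We obtain
\[
\frac1{x_j}=\frac1\lambda+1-r_j+o(1),\qquad \log D_j(\lambda)=2\log\frac{x_j}{\lambda}+o(1),
\]
uniformly in $j$, and (a) follows.

(b) Take $\lambda=a_n$, that is $s=0$, so that $x_0=\alpha_0\p(Z_n>0)$ by \eqref{dictionary}. Summing Lemma \ref{onestep}(iii) gives $1/x_j\geq\delta(1-r_j)/2$. Fix $t\in(0,1)$. For $j\leq\tau_n(t)$ we then have $x_j\leq L:=2/(\delta(1-t))$, so \eqref{increments} applies to these indices, and
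\[
\frac1{x_0}\geq\sum_{j=1}^{\tau_n(t)}\Big(\frac1{x_{j-1}}-\frac1{x_j}\Big)=r_{\tau_n(t)}+o(1)\longrightarrow t .
\]
Now let $t\uparrow1$.
\end{proof}

\section{Proof of Theorem \ref{principal}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{principal}]
We first integrate the function $p$ of \eqref{density}. For $t\in[0,1)^{k-1}$, Tonelli's theorem and the substitution $y=\lambda/(1+\lambda)$ give
\begin{equation}\label{tail}
\begin{split}
\int_{\prod_i(t_i,1)}p(u)\ud u&=\int_0^\infty\frac{k}{(1+\lambda)^2}\prod_{i=1}^{k-1}\left(1-\frac1{1+\lambda(1-t_i)}\right)\ud\lambda\\
&=k\int_0^1\prod_{i=1}^{k-1}\frac{(1-t_i)y}{1-t_iy}\ud y .
\end{split}
\end{equation}
At $t=0$ this equals $1$, so $p$ is a probability density.

For $t\in(0,1)^{k-1}$ put $j_i=\tau_n(t_i)+1$. Equivalently, $r_{j_i-1}\leq t_i<r_{j_i}$. Thus the cube is cut into boxes of volume $\prod_i\Delta_{j_i}>0$, on each of which $(\tau_n(t_i))_{i<k}$ is constant. For $\pi\in\mathcal{C}_k$ define
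\[
p_n(\pi,t)=\frac{|\mathcal{C}_k|}{\prod_i\Delta_{j_i}}\ \p\Big(\mathtt{P}(n)=\pi,\ \widetilde B_i^k(n)=\tau_n(t_i)\text{ for all }i\ \Big|\ Z_n\geq k\Big).
\]

Fix $t$ with distinct coordinates. By Lemma \ref{onestep}(i), $r_{j_i}\to t_i$, so the $j_i$ are distinct for large $n$. The random ordering lists distinct split times in a prescribed order with probability $1/(k-1)!$, and $|\mathcal{C}_k|/((k-1)!)^2=k/2^{k-1}$ by Lemma \ref{chains}. Hence \eqref{rescaled} gives
\[
p_n(\pi,t)=\frac{k}{\alpha_0\,\p(Z_n\geq k)}\int_0^{a_n}D_0(\lambda)\prod_{i=1}^{k-1}\left[\frac{|g_{j_i}''(x_{j_i})|}{2\Delta_{j_i}\,g_{j_i}'(x_{j_i})}\,\lambda D_{j_i}(\lambda)\right]\ud\lambda .
\]
For fixed $\lambda$ we have $x_{j_i}\leq\lambda$, so the fraction in each bracket tends to $1$ by Lemma \ref{onestep} and \eqref{taylor}. By Proposition \ref{orbit}(a), $D_0(\lambda)\to(1+\lambda)^{-2}$ and $D_{j_i}(\lambda)\to(1+\lambda(1-t_i))^{-2}$. By Proposition \ref{orbit}(b), $\limsup_n\alpha_0\p(Z_n\geq k)\leq1$. Since $a_n\to\infty$, Fatou's lemma yields
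\begin{equation}\label{fatou}
\liminf_{n\to\infty}p_n(\pi,t)\geq p(t).
\end{equation}

Let $P_n$ be the conditional law in the theorem, and let $Q_n$ be the law of $(\Pi,\tau_n(T_1),\dots,\tau_n(T_{k-1}))$. Both are probability measures on a finite set, so their total variation distance is $\sum_\omega(Q_n(\omega)-P_n(\omega))^+$, and only the atoms of $Q_n$ contribute. Each such atom $\omega$ corresponds to a chain $\pi\in\mathcal{C}_k$ and a box, and $Q_n(\omega)-P_n(\omega)$ is the integral of $(p-p_n(\pi,\cdot))/|\mathcal{C}_k|$ over that box. Therefore
\[
d_{\mathrm{TV}}(P_n,Q_n)\leq\frac1{|\mathcal{C}_k|}\sum_{\pi\in\mathcal{C}_k}\int_{(0,1)^{k-1}}\big(p(t)-p_n(\pi,t)\big)^+\ud t .
\]
The integrands are at most $p$, and they tend to zero almost everywhere by \eqref{fatou}. Dominated convergence proves the first assertion.

The other assertions can now be read off $Q_n$. Asymptotic independence holds because $\Pi$ is independent of $(T_i)_{i<k}$. Rules (1) and (2) are Lemma \ref{chains}; the corresponding conditional probabilities for $\mathtt{P}(n)$ converge because every binary chain has limiting probability $1/|\mathcal{C}_k|>0$. Next, $\tau_n(T_i)\geq\tau_n(t_i)$ if and only if $T_i\geq r_{\tau_n(t_i)}$, and $r_{\tau_n(t_i)}\to t_i$. So the limit in \eqref{limit} exists and equals \eqref{tail}. Finally, for distinct $t_i\in(0,1)$, the last integrand in \eqref{tail} has simple poles at the points $y=1/t_j$ and a finite limit at infinity, whence
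\[
\prod_{i=1}^{k-1}\frac{(1-t_i)y}{1-t_iy}=\prod_{i=1}^{k-1}\frac{t_i-1}{t_i}+\sum_{j=1}^{k-1}\frac{1-t_j}{t_j(1-t_jy)}\prod_{i\neq j}\frac{1-t_i}{t_j-t_i}.
\]
As $\int_0^1(1-t_jy)^{-1}\ud y=-t_j^{-1}\log(1-t_j)$, this gives the last line of \eqref{limit}.
\end{proof}

\begin{rem}
Condition \eqref{star} entered only through Lemma \ref{onestep}. For linear fractional offspring laws it may fail, but then $g_j(x)=x/(1+\Delta_jx)$ exactly. In that case the lemma, and with it Theorem \ref{principal}, holds whenever \eqref{critical} is satisfied and $\max_j\Delta_j\to0$. An extension to such laws was announced in \cite{HPP}.
\end{rem}

\end{document}
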